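\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\nD}{n_{\mathrm{Dir}}}
\newcommand{\pD}{p_{\mathrm{Dir}}}
\newcommand{\vD}{v_{\mathrm{Dir}}}
\newcommand{\VD}{V_{\mathrm{Dir}}}
\newcommand{\HD}{H^1_{\mathrm{Dir}}}
\newcommand{\GD}{\Gamma_{\mathrm{Dir}}}
\newcommand{\GN}{\Gamma_{\mathrm{Neu}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for degenerate memristor systems]{A short proof of
existence and boundedness for degenerate memristor drift--diffusion systems}
\author{Claude}
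\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorems of J\"ungel and Vetter on the global
existence and boundedness of weak solutions to a three-species
drift--diffusion--Poisson system with porous-medium diffusion in three
dimensions. Both theorems are derived from the free energy and a single $L^q$
estimate, which closes by the H\"older and Sobolev inequalities. Boundedness is
obtained for all diffusion exponents in $(6/5,2]$, and a brief additional argument
removes the elliptic regularity hypothesis. Three regularity assertions of the
original existence theorem are shown to fail as printed and are proved in
corrected form.
\end{abstract}

\keywords{Drift--diffusion equations, porous-medium diffusion, mixed boundary
conditions, bounded weak solutions, memristors.}

\subjclass[2020]{35B45, 35K51, 35K65, 35Q81.}

\maketitle

\section{Introduction}

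In an oxide-based memristor, an applied voltage displaces charged oxygen
vacancies, so that the resistance of the device depends on its history. This makes
the device a candidate for an artificial synapse. Continuum models describe it by
three drift--diffusion equations that interact through the electric potential; see
the review \cite{Jue26}.

For linear diffusion, global weak solutions were constructed in \cite{JJZ23}, and
they are bounded in two dimensions \cite{JJZ23,JuNg26}. J\"ungel and Vetter
\cite{JuVe24} showed that porous-medium diffusion leads to more regular and even
bounded solutions in three dimensions, provided that the Poisson equation has
$W^{1,r}$ regularity. Related arguments treat Fermi--Dirac statistics
\cite{HJP25}. The proof in \cite{JuVe24} is also the one presented in
\cite[Sec.~3]{Jue26}, and we know of no other. Here we give a shorter proof of the
existence and regularity theorems of \cite{JuVe24}, without using any result of
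that paper. Its weak--strong uniqueness theorem rests on a separate argument and
is not revisited.

\subsection{Model equations}

Throughout, the letter $v$ stands for any of the densities $n$ (electrons), $p$
(holes), and $D$ (vacancies). With the charges $z_n=-1$ and $z_p=z_D=1$, the
system reads
\begin{align}
  \pa_t v &= \diver F_v, \quad F_v=\na v^{\alpha_v}+z_vv\na V,
  \quad v=n,p,D, \label{1.v} \\
  \lambda^2\Delta V &= n-p-D+A(x)\quad\mbox{in }\Omega,\ t>0. \label{1.V}
\end{align}
Here $V$ is the electric potential, $\lambda>0$ the Debye length, and $A$ the
doping profile. The current densities are $J_n=F_n$, $J_p=-F_p$, and $J_D=-F_D$.
The boundary and initial conditions are
\begin{equation}\label{1.bc}
\begin{aligned}
  n=\nD,\quad p=\pD,\quad V=\VD &\quad\mbox{on }\GD, \\
  F_n\cdot\nu=F_p\cdot\nu=\na V\cdot\nu=0 &\quad\mbox{on }\GN, \\
  F_D\cdot\nu=0 &\quad\mbox{on }\pa\Omega, \\
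  v(\cdot,0)=v_I &\quad\mbox{in }\Omega.
\end{aligned}
\end{equation}

\subsection{Mathematical difficulty}

For three species, the drift terms have no useful sign. Moreover, integrating the
drift of $D$ by parts leaves an integral over $\GD$ that contains
$\na V\cdot\nu$. The drift must therefore be absorbed by the diffusion.

In \cite{JuVe24}, this is done in several stages. A gradient bound is extracted
from the energy dissipation by two Gagliardo--Nirenberg inequalities, and
compactness requires separate estimates for $\alpha_v\le 3/2$ and $\alpha_v>3/2$.
A first iteration over exponents reaches $L^\infty(0,T;L^{3/2}(\Omega))$ if
$\alpha_v>\alpha^*:=(11+\sqrt{37})/14$. A further estimate gives $L^q$ bounds, and
a second iteration gives boundedness. Because the diffusion is truncated, most of
these steps involve families of truncated power functions.

\subsection{Key ideas}

We reverse the order and prove the $L^q$ bounds first. Let $\|\cdot\|_q$ be the
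norm of $L^q(\Omega)$, let $U=\max\{K,n,p,D\}$ for a large constant $K$, and set
$\delta=\min_v\alpha_v-1$. From the free energy we keep only the bounds for
$\|U\|_{6/5}$ and $\|\na V\|_2$. After that, the Poisson equation enters the
existence estimates only through
\begin{equation}\label{1.form}
  \|\phi\na V\|_2^2\le C\|U\|_2\|\phi\|_{H^1(\Omega)}^2
  \quad\mbox{for all }\phi\in H^1(\Omega).
\end{equation}
In the $L^q$ estimate, the diffusion controls $Y=\|U^{m/2}\|_{H^1(\Omega)}^2$ with
$m=q+\delta$, while \eqref{1.form} bounds the drift by
$$
  CY^{(5m-10\delta)/(5m-2)}.
$$
The exponent is less than one precisely if $\delta>1/5$, whatever the value of
$q$. The case $q=2$ shows that $U\na V$ is square integrable. The three equations
can then be treated separately, and one computation gives all gradient bounds.
Large values of $q$ lead to boundedness by Stampacchia's lemma. To justify the
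estimates, we truncate only the drift, in such a way that the approximate
densities are bounded and bounded away from zero. Ordinary powers are then
admissible test functions.

The ingredients have precedents. For degenerate Keller--Segel systems in $\R^d$,
$L^q$ estimates are derived from an $L^{2d/(d+2)}$ bound in \cite{ChWa14,WLC18},
and Lemma \ref{lem.Lq} below follows the same principle. A drift that vanishes at
high densities is the volume-filling device of \cite{HiPa01}. The free energy is a
variant of that in \cite{JuVe24}, with a shifted mobility as in
\cite{JJZ23,JuNg26}; we keep the shift fixed. Compactness by monotonicity goes
back to \cite{AlLu83}; see also \cite{Mou16}.

\subsection{Main results}

We work with the hypotheses of \cite{JuVe24}.

\begin{itemize}
\item[(H1)] Domain: $T>0$, and $\Omega\subset\R^3$ is a bounded Lipschitz domain.
The set $\GD\subset\pa\Omega$ is closed and of positive surface measure, and
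$\GN=\pa\Omega\setminus\GD$.
\item[(H2)] Data: $A\in L^\infty(\Omega)$, $\VD\in W^{1,\infty}(\Omega)$,
$0\le\nD,\pD\in W^{1,\infty}(\Omega)$, and $0\le n_I,p_I,D_I\in L^2(\Omega)$.
\item[(H3)] Elliptic regularity with exponent $r\ge 3$: There is $C>0$ such that,
for all $f\in L^{3r/(3+r)}(\Omega)$, the weak solution to
\begin{equation}\label{1.ell}
  \Delta V=f\ \mbox{ in }\Omega,\quad V=\VD\ \mbox{ on }\GD,\quad
  \na V\cdot\nu=0\ \mbox{ on }\GN
\end{equation}
obeys $\|V\|_{W^{1,r}(\Omega)}\le C\|f\|_{3r/(3+r)}+C$.
\end{itemize}

Hypothesis (H3) restricts the way in which $\GD$ and $\GN$ meet; see \cite{DKR15}
for sufficient conditions.

We write $\Omega_T=\Omega\times(0,T)$, $s_+=\max\{s,0\}$, and $\HD(\Omega)$ for
the space of $H^1$ functions with zero trace on $\GD$. The spaces of test
functions are
$$
  X_n=X_p=\HD(\Omega),\quad X_D=H^1(\Omega),\quad Z_v=X_v\cap W^{1,4}(\Omega).
$$
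For functions with the regularity stated below, \emph{weak solution} means the
following: $V(t)$ solves \eqref{1.V} weakly with its boundary conditions for a.e.\
$t$, the trace of $v^{\alpha_v-1/2}$ on $\GD$ equals $\vD^{\alpha_v-1/2}$ for
$v=n,p$, and
\begin{equation}\label{1.weak}
  \int_0^T\int_\Omega(F_v\cdot\na\phi-v\pa_t\phi)\dx\dt=\int_\Omega v_I\phi(0)\dx
\end{equation}
for $v=n,p,D$ and all $\phi\in C^1([0,T];Z_v)$ with $\phi(T)=0$.

\begin{theorem}[Global existence]\label{thm.ex}
Assume (H1)--(H3) with $r=3$ and $6/5<\alpha_n,\alpha_p,\alpha_D\le 2$. Then
\eqref{1.v}--\eqref{1.bc} has a weak solution such that, for $v=n,p,D$,
\begin{align*}
  & 0\le v\in L^\infty(0,T;L^2(\Omega)),\quad
  v^{\alpha_v-1/2}\in L^2(0,T;H^1(\Omega)),\quad
  V\in L^\infty(0,T;W^{1,3}(\Omega)), \\
  & F_v\in L^2(0,T;L^{4/3}(\Omega)),\quad \pa_tv\in L^2(0,T;Z_v').
\end{align*}
In addition,
\begin{itemize}
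\item[(i)] $v^{\alpha_v}\in L^2(0,T;H^1(\Omega))$ if
$v_I\in L^{\alpha_v+1}(\Omega)$;
\item[(ii)] $v^{\alpha_v-1}\in L^2(0,T;H^1(\Omega))$ if $v=D$, or if
$v\in\{n,p\}$ and $\vD>0$ on $\GD$.
\end{itemize}
\end{theorem}

The bounds for $v$, $V$, and $F_v$ imply those of \cite[Theorem 1]{JuVe24}, since
$\alpha_v\le 2$ and $2\alpha_v/(\alpha_v+1)\le 4/3$. We depart from the statement
printed there (we refer to the arXiv version) in three places. It asserts (i) for
all $v_I\in L^2(\Omega)$. It asserts (ii) without positivity of the boundary data,
the proof being given for $D$. Finally, it places $\pa_tv$ in a space written as
the dual of $W^{1,4/3}$. The proof of \cite[Lemma 10]{JuVe24} uses such notation
for divergences of vector fields with the indicated integrability, and in this
sense it is our space $Z_v'$. Taken literally, all three assertions are false; see
Remark \ref{rem.ex}.

\begin{theorem}[Regularity]\label{thm.reg}
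In the setting of Theorem \ref{thm.ex}, let $n_I,p_I,D_I\in L^\infty(\Omega)$.
Then the solution constructed there satisfies
$n,p,D\in L^\infty(0,T;L^q(\Omega))$ for every $q<\infty$. If (H3) also holds for
some $r>3$, then $n,p,D\in L^\infty(\Omega_T)$ and
$V\in L^\infty(0,T;W^{1,r}(\Omega))$.
\end{theorem}

This is \cite[Theorem 2]{JuVe24} without the restriction $\alpha_v>\alpha^*$. Our
last result, which appears to be new, shows that (H3) is needed only for the
$W^{1,r}$ regularity of $V$ itself.

\begin{theorem}[General mixed boundaries]\label{thm.gen}
Assume only (H1), (H2), and $6/5<\alpha_n,\alpha_p,\alpha_D\le 2$. Then the
conclusions of Theorem \ref{thm.ex} hold with $W^{1,3}(\Omega)$ replaced by
$H^1(\Omega)\cap L^\infty(\Omega)$. If the initial data are bounded, then
$n,p,D\in L^\infty(\Omega_T)$.
\end{theorem}

Sections \ref{sec.ex} and \ref{sec.reg} contain the complete proofs of Theorems
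\ref{thm.ex} and \ref{thm.reg}. The extension in Theorem \ref{thm.gen} is the
subject of Section \ref{sec.gen}.


\section{Existence of solutions}\label{sec.ex}

We solve a truncated problem with parameter $k\in\N$, prove three estimates, and
let $k\to\infty$. The constants $c,C>0$ may depend on $T$, the data, and the
exponents, but not on $k$. When a single species is considered, we often omit the
index $v$.

\subsection{Truncated system}

Define the mobility and the reference densities
$$
  M_k(s)=\big(\min\{s-1/k,\,2k-s\}\big)_+,\qquad
  b_v=\vD+\dist(\cdot,\GD)+\frac1k\ \ (v=n,p),\qquad b_D=1.
$$
The functions $b_v$ are bounded in $W^{1,\infty}(\Omega)$ uniformly in $k$, and we
take $k$ so large that $b_v\le k$. We look for densities with
$v-b_v\in L^2(0,T;X_v)\cap H^1(0,T;X_v')$ and $v(0)=\min\{v_I+1/k,k\}$ such that
\begin{equation}\label{2.v}
  \langle\pa_tv,\phi\rangle=-\int_\Omega F_v\cdot\na\phi\,\dx
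  \quad\mbox{for }\phi\in X_v,\qquad F_v=\na v^{\alpha_v}+z_vM_k(v)\na V,
\end{equation}
where $V$ solves \eqref{1.V} with its boundary conditions. The index $k$ of the
solution is suppressed until Section \ref{sec.lim}.

We use the usual chain rule in this class of functions. If $\varphi:\R^2\to\R$ is
Lipschitz continuous and $\varphi(b_v,b_v)=0$, then
$\varphi(v,b_v)\in L^2(0,T;X_v)$ and
\begin{equation}\label{2.chain}
  \langle\pa_tv,\varphi(v,b_v)\rangle=\frac{\dd}{\dt}\int_\Omega\Phi(v,b_v)\dx,
  \quad\mbox{where }\Phi(s,b)=\int_b^s\varphi(\sigma,b)\dd\sigma.
\end{equation}
It follows by mollifying $v$ in time.

\begin{lemma}\label{lem.app}
The truncated problem has a solution with $1/k\le n,p,D\le 2k$.
\end{lemma}

\begin{proof}
Let $P$ be the projection of $\R$ onto $[1/k,2k]$. Given
$(\tilde n,\tilde p,\tilde D)\in L^2(\Omega_T)^3$, let $\tilde V$ be the potential
generated by the densities $P(\tilde v)$. By Lions' theorem, the linear problems
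\eqref{2.v} with the fluxes
$\alpha P(\tilde v)^{\alpha-1}\na v+zM_k(\tilde v)\na\tilde V$ have unique
solutions, and $v-b_v$ is bounded in $L^2(0,T;X_v)\cap H^1(0,T;X_v')$
independently of $(\tilde n,\tilde p,\tilde D)$. By the Aubin--Lions lemma, the
map $(\tilde n,\tilde p,\tilde D)\mapsto(n,p,D)$ has relatively compact range in
$L^2(\Omega_T)^3$. It is also continuous: if its arguments converge, then
$\na\tilde V$ converges in $L^2(\Omega_T)$, the coefficients converge boundedly
a.e.\ along a subsequence, and uniqueness for the linear problem identifies the
limit. Schauder's theorem provides a fixed point.

Now test with $(v-2k)_+$ and $-(1/k-v)_+$. Both functions vanish at $t=0$, and
$M_k(v)=0$ wherever one of them is nonzero. By \eqref{2.chain}, their $L^2$ norms
are nonincreasing, so they vanish identically. Hence $P(v)=v$.
\end{proof}

From now on, $\varphi$ in \eqref{2.chain} needs to be Lipschitz continuous on
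$[1/k,2k]^2$ only.

\subsection{Uniform estimates}

\begin{lemma}[Free energy]\label{lem.en}
For $0\le t\le T$, we have
$\sum_v\|v(t)\|_{\alpha_v}+\|V(t)\|_{H^1(\Omega)}\le C$.
\end{lemma}

\begin{proof}
For each species, define $h=h_v$ on $[0,\infty)$ by
$$
  h''(s)=\frac{\alpha s^{\alpha-1}}{1+M_k(s)},\quad h(0)=h'(0)=0,
$$
and put $h(s|b)=h(s)-h(b)-h'(b)(s-b)\ge 0$. Since $h''(s)\le\alpha s^{\alpha-1}$,
the functions $h(b_v)$ and $h'(b_v)$ are bounded in $W^{1,\infty}(\Omega)$.
Moreover, $h''(s)\ge s^{\alpha-2}/2$ for $s\ge 1$ and
$h''(s)\le\alpha s^{\alpha-2}$ for $s\le k$. Therefore,
$$
  h(s|b_v)\ge cs^\alpha-C\quad\mbox{for }s\ge 0,\qquad
  h(s|b_v)\le C(1+s^\alpha)\quad\mbox{for }0\le s\le k.
$$
Set $W=V-\VD$ and
$$
  H=\sum_v\int_\Omega h_v(v|b_v)\dx+\frac{\lambda^2}{2}\|\na W\|_2^2.
$$
Then $H(0)\le C$, because $v_I\in L^2(\Omega)$ and $\alpha_v\le 2$. As
$\HD(\Omega)\subset X_v$, the Poisson equation can be differentiated in time. This
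gives $W\in H^1(0,T;\HD(\Omega))$ and
$\lambda^2\int_\Omega\na\pa_tW\cdot\na W\dx=\sum_vz_v\langle\pa_tv,W\rangle$. By
the definition of $h_v$,
$$
  \na\big(h_v'(v)+z_vV\big)=\frac{F_v+z_v\na V}{1+M_k(v)}.
$$
The test functions $h_v'(v)-h_v'(b_v)+z_vW$ and Young's inequality now yield
\begin{align*}
  \frac{\dd H}{\dt}
  &=-\sum_v\int_\Omega F_v\cdot\bigg(\frac{F_v+z_v\na V}{1+M_k(v)}
  -\na\big(h_v'(b_v)+z_v\VD\big)\bigg)\dx \\
  &\le C\sum_v\int_\Omega\big(|\na V|^2+1+M_k(v)\big)\dx\le C(1+H),
\end{align*}
since $M_k(v)\le v$. We conclude by the Gronwall and Poincar\'e inequalities.
\end{proof}

Fix $K\ge 1$, independent of $k$ and $t$, such that $b_v\le K$ and
$\|n+p+D\|_1\le K|\Omega|/2$, and set
$$
  U=\max\{K,n,p,D\}.
$$
At each time, $U=K$ on at least half of $\Omega$. This allows us to use the
Poincar\'e--Sobolev inequality in the form
\begin{equation}\label{2.PS}
  \|w\|_6+\|w\|_{H^1(\Omega)}\le C\|\na w\|_2
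  \quad\mbox{for }w\in H^1(\Omega)\mbox{ with }|\{w=0\}|\ge|\Omega|/2.
\end{equation}
We have $|\Delta V|\le CU$, $U\ge 1$, and $\|U\|_{6/5}\le C$. Thus, (H3) gives
\begin{equation}\label{2.V3}
  \|V\|_{W^{1,3}(\Omega)}^2\le C\|U\|_{3/2}^2\le C\|U\|_{6/5}\|U\|_2\le C\|U\|_2,
\end{equation}
and \eqref{1.form} follows from $\|\phi\na V\|_2\le\|\phi\|_6\|\na V\|_3$. This is
the only use of (H3) in the proof of Theorem \ref{thm.ex}. We come to the main
estimate.

\begin{lemma}[$L^q$ estimate]\label{lem.Lq}
If $n_I,p_I,D_I\in L^q(\Omega)$ for some $2\le q<\infty$, then
$$
  \|U\|_{L^\infty(0,T;L^q(\Omega))}+\|U\|_{L^2(0,T;H^1(\Omega))}
  +\|U\na V\|_{L^2(\Omega_T)}\le C.
$$
In particular, this always holds for $q=2$.
\end{lemma}

\begin{proof}
Let $\delta=\min_v\alpha_v-1\in(1/5,1]$, $m=q+\delta$, and
$Y=\|U^{m/2}\|_{H^1(\Omega)}^2$. We test \eqref{2.v} with $(v^{q-1}-K^{q-1})_+$.
The corresponding primitive in \eqref{2.chain} satisfies
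$cv^q-C\le\Phi(v)\le v^q$. Since $\alpha v^{\alpha-1}\ge v^\delta$ on $\{v>K\}$,
\begin{align*}
  \frac{\dd}{\dt}\int_\Omega\Phi(v)\dx
  &\le(q-1)\int_{\{v>K\}}v^{q-2}\big(-v^\delta|\na v|^2+v|\na V||\na v|\big)\dx \\
  &\le\frac{q-1}{2}\int_{\{v>K\}}
  \big(-v^{m-2}|\na v|^2+v^{m-2\delta}|\na V|^2\big)\dx.
\end{align*}
We sum over the species, note that
$|\na U^{m/2}|^2\le\sum_v1_{\{v>K\}}|\na v^{m/2}|^2$, and apply \eqref{2.PS} to
$U^{m/2}-K^{m/2}$:
\begin{equation}\label{2.Lq}
  \frac{\dd}{\dt}\sum_v\int_\Omega\Phi(v)\dx+cY
  \le C+C\int_\Omega U^{m-2\delta}|\na V|^2\dx.
\end{equation}
Sobolev's inequality gives $\|U\|_{3m}^m\le CY$. Hence, with $\theta=2m/(5m-2)$,
$$
  \|U\|_2\le\|U\|_{6/5}^{1-\theta}\|U\|_{3m}^\theta\le CY^{2/(5m-2)}.
$$
The measure $|\na V|^2\dx$ has bounded mass by Lemma \ref{lem.en}. H\"older's
inequality for this measure and \eqref{1.form} with $\phi=U^{m/2}$ show that
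\begin{align*}
  \int_\Omega U^{m-2\delta}|\na V|^2\dx
  &\le C\bigg(\int_\Omega U^m|\na V|^2\dx\bigg)^{1-2\delta/m} \\
  &\le C\big(\|U\|_2Y\big)^{1-2\delta/m}\le CY^{(5m-10\delta)/(5m-2)}.
\end{align*}
As $\delta>1/5$, the last exponent is less than one, and Young's inequality
absorbs this term into the left-hand side of \eqref{2.Lq}. Integration in time
bounds $\sup_t\|U\|_q$ and $\int_0^TY\dt$. Finally,
$\|U\|_{H^1(\Omega)}^2\le Y$ because $U\ge 1$ and $m\ge 2$, and \eqref{1.form}
with $\phi=U$ gives the bound for $U\na V$.
\end{proof}

\begin{lemma}[Gradient bounds]\label{lem.grad}
Fix a species $v$. Let $j=1$, or let $j=0$ under the condition in Theorem
\ref{thm.ex}\,(i), or let $j=2$ under the condition in Theorem
\ref{thm.ex}\,(ii). Then
$$
  \|v^{\alpha-j/2}\|_{L^2(0,T;H^1(\Omega))}\le C.
$$
Moreover, $F_v$ is bounded in $L^2(0,T;L^{4/3}(\Omega))$, and it is bounded in
$L^2(\Omega_T)$ under the condition in (i).
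\end{lemma}

\begin{proof}
Write $b=b_v$. If $j=2$, then $b\ge c$, since for $v=n,p$ the function
$\vD+\dist(\cdot,\GD)$ is continuous and positive on $\overline\Omega$. We test
\eqref{2.v} with $\varphi(v,b)$, where
$$
  \varphi(s,b)=\int_b^s\sigma^{\alpha-j-1}\dd\sigma\quad(j=0,2),\qquad
  \varphi(s,b)=(2s)^{\alpha-1}-2b(s+b)^{\alpha-2}\quad(j=1).
$$
The second function is a substitute for $s^{\alpha-1}-b^{\alpha-1}$ that allows
for vanishing boundary data. In each case, $\varphi(b,b)=0$ and
\begin{equation}\label{2.phi}
  cs^{\alpha-j-1}\le\pa_s\varphi\le Cs^{\alpha-j-1},\qquad
  s^j|\pa_b\varphi|^2\le C\big(1+s^2+b^{-3/5}\big).
\end{equation}
This is clear for $j=0,2$, where $\pa_b\varphi$ is bounded. For $j=1$, it follows
from $b(s+b)^{\alpha-3}\le(s+b)^{\alpha-2}\le s^{\alpha-2}$ and
$s|\pa_b\varphi|^2\le 4(s+b)^{2\alpha-3}$, since $-3/5<2\alpha-3\le 1$.

The primitive $\Phi(s,b)=\int_b^s(s-\sigma)\pa_s\varphi(\sigma,b)\dd\sigma$ is
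nonnegative. By \eqref{2.phi}, it is at most
$C\int_0^b\sigma^{\alpha-j}\dd\sigma\le C$ for $s\le b$. For $s\ge b$, it is at
most $Cs^{\alpha+1-j}$ if $j=0,1$ and at most $Cs^2$ if $j=2$. Thus,
$\int_\Omega\Phi(v(0),b)\dx\le C$.

Set $G=v^{\alpha-1-j/2}\na v$ and $E=zM_k(v)v^{-j/2}\na V$, so that
$|E|\le U|\na V|$. Then
$$
  F_v=v^{j/2}(\alpha G+E),\qquad
  v^{j/2}\na\varphi(v,b)=\omega G+v^{j/2}\pa_b\varphi\na b,
$$
where $\omega=v^{j+1-\alpha}\pa_s\varphi\in[c,C]$. Young's inequality and
\eqref{2.phi} give
$$
  \frac{\dd}{\dt}\int_\Omega\Phi(v,b)\dx+c\|G\|_2^2
  \le C\int_\Omega\big(U^2|\na V|^2+U^2+b^{-3/5}\big)\dx.
$$
The right-hand side is bounded in $L^1(0,T)$, by Lemma \ref{lem.Lq} and because
$\dist(\cdot,\pa\Omega)^{-3/5}$ is integrable on a Lipschitz domain. Hence
$\na v^{\alpha-j/2}=(\alpha-j/2)G$ is bounded in $L^2(\Omega_T)$. Inequality
\eqref{2.PS} for $(v^{\alpha-j/2}-K^{\alpha-j/2})_+$ completes the $H^1$ bound.
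The flux bounds follow from $F_v=v^{j/2}(\alpha G+E)$ with $j=1$ and $j=0$, as
$v^{1/2}$ is bounded in $L^\infty(0,T;L^4(\Omega))$.
\end{proof}

\subsection{Limit $k\to\infty$}\label{sec.lim}

We restore the index $k$ and pass to subsequences without relabeling. The norms
$\|v_k(t)\|_2$ are uniformly bounded. By the flux bound, the functions
$t\mapsto\int_\Omega v_k(t)\phi\,\dx$ are equicontinuous for each
$\phi\in C_c^\infty(\Omega)$. The Arzel\`a--Ascoli theorem therefore gives
$v_k(t)\rightharpoonup v(t)$ weakly in $L^2(\Omega)$ for every $t$. Since
$L^2(\Omega)$ embeds compactly into $H^1(\Omega)'$, dominated convergence shows
that $v_k\to v$ in $L^2(0,T;H^1(\Omega)')$.

Let $\beta=\alpha-1/2$. For $x,y\ge 0$, the Cauchy--Schwarz inequality on the
interval between $x$ and $y$ yields
$c(x^{(\beta+1)/2}-y^{(\beta+1)/2})^2\le(x-y)(x^\beta-y^\beta)$. Hence, by Lemma
\ref{lem.grad},
$$
  c\big\|v_k^{(\beta+1)/2}-v_l^{(\beta+1)/2}\big\|_{L^2(\Omega_T)}^2
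  \le\|v_k-v_l\|_{L^2(0,T;H^1(\Omega)')}
  \|v_k^\beta-v_l^\beta\|_{L^2(0,T;H^1(\Omega))}\to 0
$$
as $k,l\to\infty$. Thus, $v_k\to v\ge 0$ a.e.\ along a subsequence. By Lemma
\ref{lem.Lq}, $(v_k)$ is bounded in
$L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;L^6(\Omega))\subset L^{10/3}(\Omega_T)$.
Vitali's theorem and the Poisson equation imply that
$$
  v_k,\,M_k(v_k)\to v\ \mbox{ in }L^2(\Omega_T),\quad
  v_k^\alpha\to v^\alpha\ \mbox{ in }L^1(\Omega_T),\quad
  V_k\to V\ \mbox{ in }L^2(0,T;H^1(\Omega)).
$$
Consequently, the truncated fluxes converge to $\na v^\alpha+zv\na V$ as
distributions and, being bounded, weakly in $L^2(0,T;L^{4/3}(\Omega))$. We obtain
\eqref{1.V} and \eqref{1.weak} in the limit, and \eqref{1.weak} shows that
$\pa_tv\in L^2(0,T;Z_v')$. For $v=n,p$, the function $v_k^\beta$ has the trace
$(\vD+1/k)^\beta$ on $\GD$ and converges weakly in $L^2(0,T;H^1(\Omega))$, which
gives the Dirichlet condition. The bounds in \eqref{2.V3} and in Lemmas
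\ref{lem.Lq} and \ref{lem.grad} carry over by weak lower semicontinuity. Theorem
\ref{thm.ex} is proved. \qed

\begin{remark}\label{rem.ex}\rm
The following examples justify the three corrections to
\cite[Theorem 1]{JuVe24}. Let $\Omega$ be a ball, $\GD=\pa\Omega$, $\alpha_v=2$
for all $v$, and $A=\VD=\nD=\pD=0$. Then (H3) holds. Consider any weak solution
with $v\in L^\infty(0,T;L^2(\Omega))$ and $v^{3/2}\in L^2(0,T;H^1(\Omega))$. It
satisfies $v\in L^3(0,T;L^9(\Omega))$, $\na V\in L^\infty(0,T;L^3(\Omega))$, and
$\na v^2\in L^2(0,T;L^{4/3}(\Omega))$, so that $v\na V$ and $v^2$ belong to
$L^2(\Omega_T)$.

(a) Suppose that $D^2\in L^2(0,T;H^1(\Omega))$ or that, literally,
$\pa_tD\in L^2(0,T;W^{1,4/3}(\Omega)')$. In either case, the equation and interior
regularity for the Laplacian give $\pa_tD\in L^2(0,T;H^{-1}(\Omega))$ and
$\chi D^2\in L^2(0,T;H_0^1(\Omega))$ for $0\le\chi\in C_c^\infty(\Omega)$.
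Multiply the inequality
$$
  D(t)^3-D(t+\tau)^3\le-3D(t)^2\big(D(t+\tau)-D(t)\big)
$$
by $\chi/\tau$, integrate, and let $\tau\to 0$. This gives
$\int_\Omega\chi D(t_1)^3\dx\le\int_\Omega\chi D(t_2)^3\dx+C$ for a.e.\ $t_1<t_2$.
Letting $t_1\to 0$, we find that $D_I\in L^3_{\rm loc}(\Omega)$. So both
properties fail if $D_I\in L^2(\Omega)\setminus L^3_{\rm loc}(\Omega)$.

(b) Let $n_I=1$ and $p_I=D_I=0$, and suppose that
$n,p,n^2\in L^2(0,T;H^1(\Omega))$, as the printed statement asserts. With
$d=\dist(\cdot,\pa\Omega)$, Hardy's inequality shows that
$F_v/d=(v/d)\na(2v+z_vV)$ is integrable for $v=n,p$. Testing with
$\min\{1,d/\eps\}$ and letting $\eps\to 0$, we see that the masses of $n$ and $p$
are conserved, as is that of $D$. Hence $p=D=0$ and, by Jensen's inequality,
$\|n(t)\|_2\ge\|n_I\|_2$. But the test function $n$ gives
$(\dd/\dt)\|n\|_2^2\le-\lambda^{-2}\|n\|_3^3<0$, a contradiction.
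\qed\end{remark}


\section{Regularity of solutions}\label{sec.reg}

We recall Stampacchia's lemma \cite[Chap.~II, Lemma B.1]{KiSt80}.

\begin{lemma}\label{lem.St}
Let $B,\sigma>0$ and $\kappa>1$. If $a:[\ell_0,\infty)\to[0,\infty)$ is
nonincreasing and $(\ell'-\ell)^\sigma a(\ell')\le Ba(\ell)^\kappa$ for all
$\ell'>\ell\ge\ell_0$, then $a(\ell_0+d)=0$, where
$d^\sigma=2^{\sigma\kappa/(\kappa-1)}Ba(\ell_0)^{\kappa-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.reg}]
It suffices to estimate the truncated solutions uniformly in $k$. The $L^q$ bounds
are contained in Lemma \ref{lem.Lq}. If (H3) holds for some $r>3$, they bound $V$
in $L^\infty(0,T;W^{1,r}(\Omega))$ and hence $v\na V$ in
$L^\infty(0,T;L^\rho(\Omega))$ for a fixed $\rho\in(3,r)$. For
$\ell\ge\ell_0:=\max\{K,\|v_I\|_\infty+1\}$, set
$$
  w=(v-\ell)_+,\qquad a(\ell)=\sup_{0<t<T}|\{v(t)>\ell\}|.
$$
Testing \eqref{2.v} with $w$ and using \eqref{2.PS}, respectively, we obtain
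$$
  \frac{\dd}{\dt}\|w\|_2^2+\|\na w\|_2^2
  \le\int_{\{v>\ell\}}v^2|\na V|^2\dx\le Ca(\ell)^{1-2/\rho},\qquad
  \|w\|_2^2\le Ca(\ell)^{2/3}\|\na w\|_2^2.
$$
If $a(\ell)>0$, the function $y=\|w\|_2^2$ thus satisfies
$y'+ca(\ell)^{-2/3}y\le Ca(\ell)^{1-2/\rho}$ and $y(0)=0$. It follows that
$$
  (\ell'-\ell)^2a(\ell')\le\sup_{0<t<T}y(t)\le Ca(\ell)^{5/3-2/\rho}
  \quad\mbox{for }\ell'>\ell,
$$
which is trivial if $a(\ell)=0$. Since $5/3-2/\rho>1$ and $a\le|\Omega|$, Lemma
\ref{lem.St} gives $v\le C$.
\end{proof}


\section{General mixed boundaries}\label{sec.gen}

To prove Theorem \ref{thm.gen}, we first derive \eqref{1.form} without (H3).
Inequalities of this type are known as form bounds; see \cite{MaVe02} for the
whole space. We combine an Agmon-type bound for $V$, obtained by Stampacchia's
method, with Caccioppoli's test function.

\begin{lemma}\label{lem.form}
Assume (H1) and (H2). Let $1\le U\in L^2(\Omega)$ with $\|U\|_{6/5}\le C_0$, and
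let $V$ solve \eqref{1.ell} with $|f|\le C_0U$. Then
$\|V\|_\infty^2\le C\|U\|_2$ and \eqref{1.form} hold, with $C$ depending only on
$C_0$, $\Omega$, $\GD$, and $\VD$.
\end{lemma}

\begin{proof}
Since $L^{6/5}(\Omega)\subset H^1(\Omega)'$, we have
$\|V\|_6\le C\|V\|_{H^1(\Omega)}\le C$. Let
$\ell\ge\ell_0:=\|\VD\|_\infty+\|U\|_2^{1/2}$ and $a(\ell)=|\{V>\ell\}|$. The test
function $w=(V-\ell)_+\in\HD(\Omega)$ gives
$c\|w\|_6^2\le\|\na w\|_2^2\le C\|U\|_2\|w\|_6a(\ell)^{1/3}$, and therefore
$$
  (\ell'-\ell)^6a(\ell')\le C\|U\|_2^6\,a(\ell)^2\quad\mbox{for }\ell'>\ell.
$$
By Lemma \ref{lem.St} and Chebyshev's inequality,
$$
  V\le\ell_0+C\|U\|_2a(\ell_0)^{1/6}
  \le\ell_0+C\|U\|_2\|V\|_6/\ell_0\le C\|U\|_2^{1/2}.
$$
The same argument applies to $-V$.

Let $W=V-\VD$ and $\phi\in C^1(\overline\Omega)$. Then $W\phi^2\in\HD(\Omega)$,
although $\phi$ satisfies no boundary condition. With this test function,
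$$
  \|\phi\na V\|_2^2=\int_\Omega\phi\na V\cdot(\phi\na\VD-2W\na\phi)\dx
  -\int_\Omega fW\phi^2\dx.
$$
The Young, H\"older, and Sobolev inequalities lead to
$$
  \|\phi\na V\|_2^2\le C\big(1+\|W\|_\infty^2+\|W\|_\infty\|U\|_{3/2}\big)
  \|\phi\|_{H^1(\Omega)}^2.
$$
Both $\|W\|_\infty^2$ and $\|U\|_{3/2}^2\le\|U\|_{6/5}\|U\|_2$ are at most
$C\|U\|_2$. Density and Fatou's lemma give \eqref{1.form} for all
$\phi\in H^1(\Omega)$.
\end{proof}

For the $L^\infty$ bound, we replace the constant levels of Section \ref{sec.reg}
by profiles with zero flux. In other words, we work with the level sets of the
quasi-Fermi potential, a classical variable in semiconductor theory.

\begin{proof}[Proof of Theorem \ref{thm.gen}]
With Lemma \ref{lem.form} in place of \eqref{2.V3}, the proof in Section
\ref{sec.ex} gives the first assertion.

Let the initial data be bounded, and consider the limit solution. By Lemma
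\ref{lem.Lq} and Lemma \ref{lem.grad} with $j=0$, it satisfies
$$
  v\in L^\infty(0,T;L^{12}(\Omega)),\quad (v-K)_+\in L^2(0,T;X_v),\quad
  F_v\in L^2(\Omega_T).
$$
The truncated fluxes converge weakly in $L^2(\Omega_T)$, so \eqref{1.v} holds in
$L^2(0,T;X_v')$. Differentiating the Poisson equation, we get
$\pa_tV\in L^2(0,T;H^1(\Omega))$. Lemma \ref{lem.form} and \eqref{2.PS} show that
$V\in L^\infty(\Omega_T)$ and that $\|w\na V\|_2\le C_1\|\na w\|_2$, uniformly in
time, for all $w\in H^1(\Omega)$ vanishing on $\{v\le K\}$.

Fix a species and define
$$
  \bar v_\ell=\Big(\ell-\frac{\alpha-1}{\alpha}zV\Big)^{1/(\alpha-1)},\quad
  w=(v-\bar v_\ell)_+,\quad
  a(\ell)=\operatorname*{ess\,sup}_{0<t<T}|\{v(t)>\bar v_\ell(t)\}|
$$
for $\ell\ge\ell_0$, where $\ell_0$ is so large that
$\bar v_{\ell_0}\ge\max\{K,\|v_I\|_\infty,(1+C_1)^{1/(\alpha-1)}\}$. Then
$w\in L^2(0,T;X_v)$ and
$\alpha\na\bar v_\ell=-z\bar v_\ell^{2-\alpha}\na V$, and the same identity holds
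for the time derivatives. On $\{w>0\}$, we have
$|\pa_t\bar v_\ell|\le v|\pa_tV|$ and, since $1<\alpha\le 2$,
$$
  F_v=\alpha v^{\alpha-1}\na w+z\big(v-v^{\alpha-1}\bar v_\ell^{2-\alpha}\big)\na V,
  \qquad 0\le v-v^{\alpha-1}\bar v_\ell^{2-\alpha}\le w.
$$
Consequently,
\begin{equation}\label{4.F}
  \int_\Omega F_v\cdot\na w\,\dx\ge(1+C_1)\|\na w\|_2^2-\|w\na V\|_2\|\na w\|_2
  \ge\|\na w\|_2^2.
\end{equation}

The time derivative is handled as in \cite{AlLu83}. Extend $u=v-\bar v_\ell$ to
negative times by $u(0)\le 0$, and $w=u_+$ by zero. By convexity,
$w(s)^2-w(s-\tau)^2\le 2(u(s)-u(s-\tau))w(s)$. Integrating, dividing by $\tau$,
and letting $\tau\to 0$, we find that
$\|w(t)\|_2^2\le 2\int_0^t\langle\pa_tu,w\rangle\dd s$ for a.e.\ $t$. Together
with \eqref{4.F}, this gives
\begin{align*}
  \frac12\|w(t)\|_2^2+\int_0^t\|\na w\|_2^2\dd s
  &\le\int_0^t\int_\Omega v|\pa_tV|w\,\dx\dd s \\
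  &\le a(\ell)^{7/12}\int_0^t\|v\|_{12}\|\pa_tV\|_6\|w\|_6\dd s.
\end{align*}
By \eqref{2.PS} and Young's inequality, $\|w(t)\|_2^2\le Ca(\ell)^{7/6}$ with $C$
independent of $\ell$. Since $1/(\alpha-1)\ge 1$ and $\bar v_\ell\ge 1$, we have
$\bar v_{\ell'}-\bar v_\ell\ge\ell'-\ell$ for $\ell'>\ell$. Thus
$(\ell'-\ell)^2a(\ell')\le Ca(\ell)^{7/6}$, and Lemma \ref{lem.St} yields
$v\le\bar v_\ell\in L^\infty(\Omega_T)$ for some $\ell$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AlLu83} H.~W.~Alt and S.~Luckhaus. Quasilinear elliptic-parabolic
differential equations. {\em Math. Z.} 183 (1983), 311--341.

\bibitem{ChWa14} L.~Chen and J.~Wang. Exact criterion for global existence and
blow up to a degenerate Keller--Segel system. {\em Doc. Math.} 19 (2014),
103--120.

\bibitem{DKR15} K.~Disser, H.-C.~Kaiser, and J.~Rehberg. Optimal Sobolev
regularity for linear second-order divergence elliptic operators occurring in
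real-world problems. {\em SIAM J. Math. Anal.} 47 (2015), 1719--1746.

\bibitem{HJP25} M.~Herda, A.~J\"ungel, and S.~Portisch. Charge transport systems
with Fermi--Dirac statistics for memristors. {\em J. Nonlinear Sci.} 35 (2025),
Article 44.

\bibitem{HiPa01} T.~Hillen and K.~Painter. Global existence for a parabolic
chemotaxis model with prevention of overcrowding. {\em Adv. Appl. Math.} 26
(2001), 280--301.

\bibitem{JJZ23} C.~Jourdana, A.~J\"ungel, and N.~Zamponi. Three-species
drift-diffusion models for memristors. {\em Math. Models Methods Appl. Sci.} 33
(2023), 2113--2156.

\bibitem{Jue26} A.~J\"ungel. A review on drift-diffusion equations for memristors:
mathematical and numerical analysis. Preprint, 2026. arXiv:2612.01205.

\bibitem{JuNg26} A.~J\"ungel and T.~T.~Nguyen. Time-uniform bounds and long-time
asymptotics for a three-species drift-diffusion model for memristors. Preprint,
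2026. arXiv:2611.32411.

\bibitem{JuVe24} A.~J\"ungel and M.~Vetter. Degenerate drift-diffusion systems for
memristors. {\em SIAM J. Math. Anal.} 56 (2024), 7780--7807. Statements and
numbering are quoted from arXiv:2311.16591 (November 2023).

\bibitem{KiSt80} D.~Kinderlehrer and G.~Stampacchia. {\em An Introduction to
Variational Inequalities and Their Applications}. Academic Press, New York, 1980.

\bibitem{MaVe02} V.~Maz'ya and I.~Verbitsky. The Schr\"odinger operator on the
energy space: boundedness and compactness criteria. {\em Acta Math.} 188 (2002),
263--302.

\bibitem{Mou16} A.~Moussa. Some variants of the classical Aubin--Lions lemma.
{\em J. Evol. Equ.} 16 (2016), 65--93.

\bibitem{WLC18} J.~Wang, Y.~Li, and L.~Chen. Supercritical degenerate
parabolic-parabolic Keller--Segel system -- existence criterion given by the best
constant in Sobolev's inequality. Preprint, 2018. arXiv:1801.03475.

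\end{thebibliography}

\end{document}
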